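# Optimal Local Secrecy by Multistep Parameter Modulation for Messages of Unlimited Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multistep parameter modulation sends each bit over a synchronized chaotic link as one of $n$ parameter values reserved for that bit. With the published rules for choosing the value, an eavesdropper who tracks the parameter can read correlated messages. We show that changing this rule alone, with the same receiver, key and bit rate, gives provable secrecy. Let the message come from a mixing finite-state source whose commoner bit has probability $p$. Then every passage of at most $n/p$ bits can be made to leak only $O(1/\log n)$ per bit, even to an eavesdropper with unlimited computing power and an infinitely long noiseless record. No transmitter protects passages longer by a constant factor. At the critical length, the least possible total leakage has order exactly $n/\log n$ for every such source with memory. A second rule makes the total leakage about any $n^\gamma$ bits tend to zero, for some $\gamma>0$.

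---

The synchronization of chaotic systems by a common drive [Pecora & Carroll, 1990] led Cuomo and Oppenheim [1993] to send digital messages by switching a transmitter parameter between two values. Pérez and Cerdeira [1995] read such messages from a return map. Palaniyandi and Lakshmanan [2001] responded with $n$ values for each bit and two alternating drive variables, and counted about $2^{6n}$ possible readings of the resulting map. Li et al. [2006] showed that the map identifies the parameter value itself and that the two drives can be separated. This reduced the count to the order of $\binom{2n}{n}$ and gave a known-plaintext attack. Later proposals alter the receiver, by controlling the modulation with hidden variables [Palaniyandi & Lakshmanan, 2006] or by rescaling time [Materassi & Basso, 2007]. They were examined against particular attacks. In this Letter we keep the original receiver, prove bounds that hold against every passive attack on the transmitted signal, and show that the protected length is optimal.

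In cryptographic terms the scheme is a homophonic substitution, whose equivocation was studied for memoryless sources by Sgarro [1985]. The usual way to protect a redundant source with a short key is to compress or randomize it first [Shannon, 1949; Jendal et al., 1990; Ryabko, 2022]. That requires a receiver which undoes the coding. The receiver considered here has no memory and decodes one bit from each parameter value, so all the redundancy must pass through the link. Our measure of security is of the type called local randomness by Maurer and Massey [1991] and symbol secrecy by Calmon et al. [2015]. Their constructions also need a keystream or a block decoder at the receiver.

For definiteness, let the transmitter be the Lorenz system

$$
\dot x_s=\sigma(y_s-x_s),\qquad \dot y_s=rx_s-y_s-x_sz_s,\qquad \dot z_s=x_sy_s-bz_s. \tag{1}
$$

During the $t$-th bit, $b$ takes one of $2n$ public values. Its index $V_t\in\{1,\dots,2n\}$ is called the *level*. The *key* $K$ assigns the bit 1 to $n$ levels and the bit 0 to the others. It is uniformly random and independent of the message. The receiver has a response subsystem for each level assigned to 1 (two, if $x_s$ and $y_s$ drive alternately), and it outputs 1 when one of them synchronizes. As in the earlier work, we assume that the bit duration allows the levels to be distinguished. The output is then $K(V_t)$. A *transmitter* is any rule, possibly random, that chooses levels with $K(V_t)=M_t$, where $M_t$ is the message bit.

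We give the eavesdropper the rule, the law of the message, and the exact infinite sequence $V=(V_t)_{t\ge1}$. For a fixed finite set $A$ of bit positions, the *leakage* is the mutual information

$$
\Lambda(A)=I(M_A;V),\qquad M_A=(M_t)_{t\in A}. \tag{2}
$$

A *window* is a set of consecutive positions. The waveform depends on the message and key only through $V$. Upper bounds on (2) therefore cover return maps, attractor reconstruction and parameter estimation, with either drive. Lower bounds apply to an eavesdropper who reads $V$, which she can do with $2n$ subsystems of her own.

The message comes from a stationary finite-state source. This is an irreducible aperiodic Markov chain $Z_t$, with stationary law $\pi$, whose transition from $Z_{t-1}$ to $Z_t$ emits $M_t$, possibly at random. The class includes aperiodic irreducible Markov chains of every order, and hidden Markov sources. We fix $\theta\in[1/2,1)$ such that

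$$
\left|\frac{P(Z_t=v\mid Z_0=u)}{\pi(v)}-1\right|\le C\theta^t \qquad (t\ge0). \tag{3}
$$

Both bits have positive probability. Since the model treats them symmetrically, we take $p=P(M_t=1)\ge1/2$. Logarithms are to base 2. The letters $C,c$ denote positive constants depending only on the source, and $n$ is assumed sufficiently large. The entropy rate $h$ of the message is positive, because $th\ge H(M_t\mid Z_0)>0$ for large $t$ by (3).

The two published rules fail under (2) for every $n$. Take the symmetric Markov source whose successive bits differ with probability $f$, where $0<f<1$ and $f\ne1/2$. Suppose the level is chosen at random among the $n$ allowed ones. Then a pair of successive levels has limiting frequency $(1-f)/2n^2$ if they carry the same bit, and $f/2n^2$ otherwise. Suppose instead that the levels are used cyclically. Then two levels of the same bit always alternate in the record, whereas two levels of different bits fail to alternate during a run of $2n$ equal bits. In both cases $V$ determines the message up to complementation. Hence $\Lambda(A)\ge H(M_A)-1$: all but one bit of the information in any passage is disclosed.

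We replace these rules by two new ones.

**Theorem 1.** *There is a transmitter for which*

$$
\Lambda(A)\le C|A|/\log n \tag{4}
$$

*for every window with $|A|\le n/p$, and for every set with $|A|\le n/(\log n)^4$. The probability of guessing the key, or the whole message, from $V$ is at most $2^{-hn/p+Cn/\log n}$.*

**Theorem 2.** *There are $\gamma>0$, depending only on the source, and a transmitter for which $\Lambda(A)\le n^{-\gamma}$ for every set with $|A|\le n^\gamma$.*

**Theorem 3.** *Every transmitter satisfies $\Lambda(A)\ge c(|A|-n/p)$ for all $A$. If the message bits are not independent, then one of any two adjacent windows of length $\lfloor n/p\rfloor$ has leakage at least $cn/\log n$.*

Let $\Lambda^*(w)$ be the infimum over transmitters of the worst leakage of a window of length $w$. Adding one position to $A$ raises $\Lambda(A)$ by an amount between 0 and 1. For every source with dependent bits, Theorems 1 and 3 therefore give

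$$
c\left(\frac n{\log n}+w-\frac np\right)\le\Lambda^*(w)\le C\left(\frac n{\log n}+w-\frac np\right),\qquad w\ge\lfloor n/p\rfloor. \tag{5}
$$

Both transmitters use the states $Z_t$. For a Markov chain of finite order these are the last few message bits. For a hidden Markov source the sender draws them from their conditional law given the message. We extend the source to negative times by dummy bits with the correct conditional law, and we use two lemmas.

**Lemma 1.** *Suppose that, without using $K$, the sender labels a fixed finite set of slots by a random function $\lambda$ with values in $\{0,1\}$, each value being taken at most $n$ times. Suppose she also chooses slots $Y_t$ with $\lambda(Y_t)=M_t$, again without using $K$. Then there is a transmitter $V_t=\iota(Y_t)$, where the injection $\iota$ from slots to levels is independent of the source and all these choices jointly.*

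*Proof.* Choose $\iota$ once, uniformly among the injections with $K\circ\iota=\lambda$. Conditional on the source and the other choices, the law of $(K,\iota)$ is invariant under permutations of the levels. These permutations act transitively on injections, so $\iota$ is conditionally uniform. ∎

It thus suffices to bound what $Y$ reveals. The receiver needs neither $\lambda$ nor $\iota$.

**Lemma 2.** *Let $\tau$ be independent of the source and uniform modulo $m$. Put $\Gamma=(\tau,(Z_{\tau+jm})_{j\in\mathbb Z})$. Then $I(M_A;\Gamma)\le C|A|/m$ for every finite $A$.*

*Proof.* Fix $\tau$. Given the states on the grid, the cells between grid points are independent, and each depends only on its two end states. The information is therefore at most the sum, over cells, of the information between the end states of a cell and its bits in $A$.

Consider the cell $\{1,\dots,m\}$, and let $i$ and $j$ be its first and last positions in $A$. Its bits in $A$ depend on $(Z_0,Z_m)$ only through $(Z_{i-1},Z_j)$. By the Markov property and (3), its contribution is at most

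$$
I(Z_0;Z_{i-1})+I(Z_j;Z_m)\le C(\theta^{i-1}+\theta^{m-j}).
$$

Bound this by the sum of $C(\theta^{t-1}+\theta^{m-t})$ over all positions $t$ of $A$ in the cell. On averaging over $\tau$, each position contributes at most $C/m$. ∎

The first method rests on the fact that rearrangements of a sample are equally probable. This fact was used for random number generation by Elias [1972] and for steganography by Ryabko and Ryabko [2011]. Here it makes the entire record independent of a table which is reused forever. Put

$$
\ell=\lfloor(\log n)/12\rfloor,\qquad \varepsilon=n^{-1/12},\qquad G=\lfloor (n-1)/(pB\ell)\rfloor ,
$$

where $B$ is an integer with $\sqrt n\le B\le n/(\log n)^2$. Note that $2^\ell B^{-1/3}\le\varepsilon$.

Cut the message into *words* of $\ell$ bits and *frames* of $B$ words, using an offset $\tau$ that is uniform modulo $B\ell$. The *class* $s$ of a word is the pair of source states at its ends. Let $q(s,a)$ be the probability that a word has class $s$ and content $a$, and let $Q_s$ be the law of the content given the class. By (3), each class has probability $q(s)\ge c$. Given all the classes, the words are independent with laws $Q_s$.

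The sender prepares $G$ *decks*. Each contains

$$
d(s,a)=\max\{0,\lfloor Bq(s,a)-B^{2/3}\rfloor\} \tag{6}
$$

*cards* of class $s$ and content $a$. A card is a list of $\ell$ slots of its own, whose labels spell its content. The cards of class $s$ in a deck have public names $1,\dots,d_s$, where $d_s=\sum_a d(s,a)$. The contents are assigned to these names by a private uniform shuffle, made once and independently for each deck and class. Two more slots have the public labels 0 and 1, and a word sent with them is called *open*. A deck has at most $pB\ell$ slots of either label, so Lemma 1 applies.

Successive frames use the decks in cyclic order. Let $N(s,a)$ count the words of class $s$ and content $a$ in the current frame. If $N(s,a)\ge d(s,a)$ for all $s,a$, the sender deals the *entire* deck. She chooses uniformly among all ways to place its cards on distinct words of matching class and content. Covered words are sent by the slots of their cards, and the remaining words are sent open. If some $N(s,a)<d(s,a)$, the whole frame is sent open.

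As a small illustration of the dealing rule, take the ten values $b=3.1,3.2,\dots,4.0$, and suppose that two-bit words are independent and identically distributed, so that there is a single class. Eight values form the cards 00, 01, 10 and 11, and two values serve for open words. The calculation below shows that all 24 shuffles remain equally likely forever, whatever the word frequencies. A large $n$ is needed to make open words rare.

*Proof of Theorem 1.* Let $\Gamma$ consist of $\tau$ and all the classes, and give the eavesdropper $\Omega=(\Gamma,Y)$. We first show that **$\Omega$ is independent of the labelling $\lambda$.**

Fix $\Gamma$ and $\lambda$. The frames are then independent. When a deck is dealt, the observed outcome consists of a placement of all its cards that respects classes, together with the contents of the open words. Let $o(s,a)$ count these open words. The outcome and $\lambda$ determine every word of the frame, and $N=d+o$. There are $\prod N(s,a)!/o(s,a)!$ admissible placements on these words. Hence the outcome has probability

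$$
\prod_{s,a}Q_s(a)^{d(s,a)+o(s,a)}\,\frac{o(s,a)!}{(d(s,a)+o(s,a))!}. \tag{7}
$$

This does not involve $\lambda$. Neither does the probability of a wholly open frame. The independence follows.

Next we bound the frequency of open words. Summing covariances with the help of (3) gives $\operatorname{Var}N(s,a)\le CBq(s,a)$. By Chebyshev's inequality and a sum over $s,a$, a deck fails to be dealt with probability at most $CB^{-1/3}$. Also, $d(s,a)\le Bq(s,a)$ and

$$
\sum_a\big(Bq(s,a)-d(s,a)\big)\le2^\ell(B^{2/3}+1)\le2\varepsilon B. \tag{8}
$$

Since the offset is uniform, any fixed bit is open with probability at most $C\varepsilon$.

By (8), $d_s\ge cB$, and the law $d(s,\cdot)/d_s$ is within $C\varepsilon$ of $Q_s$ in total variation. We use two standard estimates for an alphabet of size $2^\ell$. Laws at distance $\delta$ have entropies differing by at most $\delta\ell+H_2(\delta)$, where $H_2$ is the binary entropy. A multiset of size $d$ and empirical entropy $H$ has at least $2^{dH}(d+1)^{-2^\ell}$ arrangements. Together they give

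$$
\widetilde H_s:=\frac1{d_s}\log\frac{d_s!}{\prod_a d(s,a)!}\ \ge\ H(Q_s)-C\varepsilon\log n. \tag{9}
$$

The contents of the cards of one deck and class are exchangeable, so their successive conditional entropies are nonincreasing. Any $j$ of them therefore have joint entropy at least $j\widetilde H_s$. This remains true given $\Omega$.

Now let $|A|=k$, and let $U$ be the contents of the words that meet $A$. There are at most $k$ such words. Let $R_A$ count those whose card was already used on an earlier one of them. Given $\Gamma$, the entropy of $U$ is the sum of $H(Q_s)$ over these words. Given $\Omega$, it is at least the sum of $\widetilde H_s$ over their distinct cards. An open word or a repeated card accounts for at most $\ell$ of the difference. Hence

$$
\Lambda(A)\le I(M_A;\Gamma)+I(U;Y\mid\Gamma)\le I(M_A;\Gamma)+Ck\varepsilon\log n+\ell\,E R_A. \tag{10}
$$

The first term is at most $Ck/\ell$ by Lemma 2.

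Choose $B=\lfloor n/(\log n)^2\rfloor$. A window of at most $(G-1)B\ell$ bits meets at most $G$ frames. These use different decks, so $R_A=0$ and (4) follows. A longer window with $k\le n/p$ has at most $2B\ell+2\le Ck/\log n$ further bits, each costing at most 1.

For a general set $A$, observe that (7) is invariant under renaming the cards of a class. Two words in different frames thus receive the same card with probability at most $1/\min_s d_s\le C/B$. So $ER_A\le Ck^2/B$, which gives (4) for $k\le n/(\log n)^4$.

Finally, given $(\Omega,\iota)$, the labelling is uniform on a set whose size has logarithm

$$
G\sum_s d_s\widetilde H_s\ge GB(h\ell-C)\ge hn/p-Cn/\log n.
$$

Here we used (8), (9) and $\sum_s q(s)H(Q_s)\ge H(M_1,\dots,M_\ell)-C$. The key determines the labelling through $\lambda=K\circ\iota$. The message also determines it once every deck has been dealt, which happens almost surely by mixing. This proves both guessing bounds. ∎

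For independent bits we may take a source with one state, so that $I(M_A;\Gamma)=0$. The choice $B=\lceil\sqrt n\rceil$ then gives leakage $O(n^{11/12}\log n)$ at length $\lfloor n/p\rfloor$. The hypothesis of dependence in Theorem 3 is therefore necessary.

The second method protects fewer bits, but makes their total leakage vanish. It hides the states between words as well. Most frames are represented exactly as local functions of uniform random numbers, by Doeblin's device of splitting a probability law. These numbers are then masked by pads known only to the sender.

*Proof of Theorem 2.* Keep $\ell$ and $Q_s$ as before, but now put $B=\lfloor\theta^{-\ell/2}\rfloor$ and $D=8^\ell$. Again use frames of $B$ words with a uniform offset. Let $\mu_{uv}$ be the law of the bits of a frame given its end states $u,v$.

Round each of the laws $\pi$ and $Q_s$ down to multiples of $1/D$, and give the remainder to its most probable point. That point has mass at least $2^{-\ell}$ and gains at most $2^\ell/D$. No probability therefore grows by more than a factor $1+2^{-\ell}$.

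Define a second law $\nu_{uv}$ for the frame as follows. Keep its end states. Draw the $B-1$ states between its words independently from the rounded $\pi$, and then draw the words from the rounded $Q_s$. By (3), the true conditional probability of the interior states $z_1,\dots,z_{B-1}$ is at least

$$
(1-C\theta^\ell)^B(1+C\theta^\ell)^{-1}\prod_{j=1}^{B-1}\pi(z_j).
$$

Since $2^{-\ell}\le\theta^\ell\le B^{-2}$, it follows that

$$
(1-\delta)\nu_{uv}\le\mu_{uv}\quad\text{pointwise},\qquad\delta=C/B. \tag{11}
$$

The law $\nu_{uv}$ is generated by a uniform vector $\xi=(\xi_0,\dots,\xi_{2B})\in\mathbb Z_D^{2B+1}$. The entry $\xi_{2j}$ selects the $j$-th interior state, $\xi_{2j-1}$ selects the $j$-th word given its class, and the two end entries are unused. Word $j$ is thus a fixed function of $u,v,\xi_{2j-2},\xi_{2j-1},\xi_{2j}$.

Given a frame with content $a$, the sender accepts it with probability $(1-\delta)\nu_{uv}(a)/\mu_{uv}(a)$. She then draws $\xi$ uniformly among the vectors generating $a$. Given the end states, acceptance has probability $1-\delta$, and on acceptance $\xi$ is exactly uniform. Rejected frames are sent open.

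The sender has also drawn, once, $B$ independent uniform pads $\kappa^1,\dots,\kappa^B\in\mathbb Z_D^{2B+1}$. For an accepted frame she picks $g\in\{1,\dots,B\}$ uniformly and forms $\eta=\xi+\kappa^g$. Bit $i$ of word $j$ is sent by the slot

$$
(g,u,v,j,i,\eta_{2j-2},\eta_{2j-1},\eta_{2j}).
$$

The label of this slot is found by subtracting the pad and evaluating the word, so it is the same in every frame. The number of slots is at most $CB^2\ell D^3+2\le C\ell n^{5/6}\le n$, and Lemma 1 applies.

Let $\Gamma$ now consist of the offset and the end states of all frames. Let $\Omega$ consist of $\Gamma$, the acceptance decisions, the open frames and all pairs $(g,\eta)$. It determines $Y$. The vectors $\xi$ are independent and uniform, so $\Omega$ is independent of the pads.

Let $|A|=k\le B^{1/5}$. Let $\mathcal E$ be the event that the frames meeting $A$ are all accepted and use different pads. Then $P(\mathcal E^c)\le Ck^2/B$. On $\mathcal E$, given $\Omega$, the vectors $\eta-\kappa^g$ of these frames are independent and uniform. The conditional law of $M_A$ then depends only on $\Gamma$. Lemma 2 gives

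$$
\Lambda(A)\le \frac{Ck}{B\ell}+H_2(P(\mathcal E^c))+kP(\mathcal E^c)\le CB^{-2/5}\le B^{-1/5}.
$$

Any positive $\gamma<\log(1/\theta)/120$ now satisfies the theorem. ∎

By the chain rule, $I(M_A;V\mid M_{A'})\le\Lambda(A\cup A')$. Theorem 2 therefore also covers an eavesdropper who knows the plaintext on a fixed set $A'$, provided $|A\cup A'|\le n^\gamma$.

We turn to the limits that apply to all transmitters. The idea is that two well-hidden windows of critical length must use nearly the same levels, and must respect the same correlations between them. The second window is then made of long pieces of the first, and so it carries too little new information. The tool is the following lemma. It combines martingale concentration for Markov chains, as in Kontorovich and Ramanan [2008], with the information bound on selection bias of Russo and Zou [2016].

**Lemma 3.** *Suppose that $V$ determines a number $m$ and functions $f_1,\dots,f_m$ with values in $[-1,1]$. Suppose each depends on at most $k_0$ bits of $M_A$, and no two depend on the same bit. Let $\bar f_i$ be the mean of $f_i$ under the source law. Then, with $C$ depending also on $k_0$,*

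$$
\Big|E\sum_{i=1}^m\big(f_i(M)-\bar f_i\big)\Big|\le C\sqrt{\Lambda(A)\,Em}. \tag{12}
$$

*Proof.* First fix the functions, and call the sum $F$. Reveal the pairs $(Z_t,M_t)$ in time order. By (3), step $t$ changes the conditional mean of $f_i$ by at most $C\theta^{t'-t}$, where $t'\ge t$ is the next position on which $f_i$ depends. There is no change if no such position exists. The martingale increments of $F$ are thus bounded by numbers $a_t\le C$ with $\sum_t a_t\le Cm$. The Azuma–Hoeffding estimate gives $\log E\,2^{\alpha F}\le C\alpha^2m$ for all real $\alpha$.

For any laws $P'$ and $P$ we have $E_{P'}[\alpha F]\le D_{\rm KL}(P'\|P)+\log E_P2^{\alpha F}$. Apply this with $P'$ the law of $M_A$ given $V$ and $P$ its prior law, and average over $V$. We obtain $\alpha EF\le\Lambda(A)+C\alpha^2Em$. Optimizing over $\alpha$ proves (12). ∎

*Proof of Theorem 3.* (i) *Repeated levels are rare.* Let $R(A)$ be $|A|$ minus the number of distinct levels used on $A$. From $V$ we can select $m\ge R(A)/2$ disjoint pairs of positions with equal levels, and hence with equal bits.

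We have $\inf_{t\ge1}P(M_0\ne M_t)>0$. Indeed, this probability tends to $2p(1-p)$, and if it vanished at some $t$ it would vanish at all multiples of $t$. Applying (12) to the indicators of equality on the selected pairs gives $cEm\le C\sqrt{\Lambda(A)Em}$. Therefore

$$
ER(A)\le C\Lambda(A). \tag{13}
$$

The number of ones on $A$ is at most $n+R(A)$. Taking expectations gives $p|A|-n\le C\Lambda(A)$, which is the first assertion.

(ii) *Adjacent windows use nearly the same levels.* Let $W$ be a window of length $w=\lfloor n/p\rfloor$, let $W'$ be the next one, and put $L=1+\Lambda(W)+\Lambda(W')$. Consider the positions $t\in W'$ at which a level appears for the first time within $W'$. If that level occurs in $W$, let $\varphi(t)$ be its first position there. Otherwise put $t$ in a set $S$. The partial map $\varphi$ is injective and is determined by $V$. It satisfies $M_{\varphi(t)}=M_t$.

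Only $n$ levels carry a one, so

$$
\sum_{t\in S}M_t\le n-\sum_{t\in W}M_t+R(W).
$$

The right side has mean at most $CL$. Applying (12) to the bits in $S$ gives $pE|S|\le CL+C\sqrt{L\,E|S|}$, and hence $E|S|\le CL$. Together with (13), this shows that the expected number of positions in $W'$ where $\varphi$ is undefined is at most $CL$.

(iii) *The strongest correlations are nearly preserved.* For a finite set $J\subset\mathbb Z$, put $T(J)=E\prod_{t\in J}(M_t-p)$. The bits are dependent, so $T(J)\ne0$ for some nonempty $J$. Let $k_0\ge2$ be the least size of such a set.

A set of size $k_0$ and large diameter splits at a large gap into two smaller sets, on each of which $T$ vanishes. By (3), $T(J)\to0$ as the diameter grows. Thus the maximum $\rho>0$ of $|T(J)|$ over sets of size $k_0$ is attained on finitely many sets up to translation. Call these sets *extremal*. All other sets of size $k_0$ have $|T(J)|\le\rho'$ for some $\rho'<\rho$.

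Call an extremal set $J$ in the domain of $\varphi$ *broken* if $\varphi(J)$ is not extremal. Each extremal set meets a bounded number of others. We can therefore select disjoint broken sets $J_1,\dots,J_m$ that make up at least a fixed fraction of all broken sets. The two functions

$$
\operatorname{sgn}T(J_i)\prod_{t\in J_i}(M_t-p),\qquad \operatorname{sgn}T(J_i)\prod_{t\in\varphi(J_i)}(M_t-p)
$$

take the same value on the actual message. Under the source law, the first has mean $\rho$ and the second has mean at most $\rho'$. Apply (12) on $W'$ and on $W$, and subtract. This gives $(\rho-\rho')Em\le C\sqrt{L\,Em}$. The expected number of broken sets is therefore at most $CL$.

(iv) *The map $\varphi$ is locally rigid.* Join two distinct integers if some extremal set contains both. This graph is translation invariant and has finite degree. Let $\Delta$ be its longest step. Call $t$ *regular* if $[t-2\Delta^2,t+2\Delta^2]$ lies in the domain of $\varphi$ and contains no broken set. By (ii) and (iii), the expected number of irregular points in $W'$ is at most $CL$. We claim that at a regular point

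$$
\varphi(t+\Delta)=2\varphi(t)-\varphi(t-\Delta). \tag{14}
$$

This is a local version of the known rigidity of Cayley graphs of free abelian groups [Ryabchenko, 2007].

If $|u-t|\le\Delta^2$, then $\varphi$ maps the neighbours of $u$ injectively to neighbours of $\varphi(u)$. The degrees are equal, so this map is onto. We can thus lift the path $\varphi(t)+i\Delta$, for $0\le i\le\Delta$, to a path $u_0=t,u_1,\dots,u_\Delta$.

For $0<i<\Delta$, the point $u_{i-1}+u_{i+1}-u_i$ is a common neighbour of $u_{i-1}$ and $u_{i+1}$. Their images are $2\Delta$ apart and have only one common neighbour, namely $\varphi(u_i)$. By injectivity, $u_{i-1}+u_{i+1}-u_i=u_i$. All steps of the lifted path therefore equal one number $e$.

Now $t$ is also joined to $u_\Delta=t+e\Delta$ by $|e|$ steps of length $\Delta$. The image of this path covers the distance $\Delta^2$ in $|e|$ steps, which forces $|e|=\Delta$. So $\varphi(t)+\Delta$ is one of the two values $\varphi(t\pm\Delta)$. The same argument applies to $\varphi(t)-\Delta$, and (14) follows.

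(v) *The second window has a short description.* List the positions $t\in W'$ for which $t-\Delta$ is not regular. For each, record $t$, $M_t$, and either $\varphi(t)$ or the fact that it is undefined. The list has expected size at most $CL$, and so it has a prefix-free encoding of expected length at most $CL\log n$.

Moving from left to right, (14) supplies $\varphi(t)$ at every unlisted position, and there $M_t=M_{\varphi(t)}$. The list and $M_W$ thus determine $M_{W'}$. Consequently

$$
hw\le H(M_{W'}\mid M_W)\le CL\log n.
$$

Hence $L\ge cn/\log n$, which proves the second assertion. ∎

The proofs use the chaotic system only to carry distinguishable levels. They apply equally to Chua's circuit with its resistance as the modulation parameter, and to single or alternating drives.

The guarantees have definite limits. They are asymptotic in $n$ and give no useful numerical bound at $n=5$. The sender must know the source law and must buffer one frame, or the whole message when the source states are hidden. A fraction of the bits, vanishing as a power of $n$, is sent open. The sets $A$ may lie anywhere in the message, but they are fixed independently of the record. This last restriction cannot be removed with the present receiver, since two occurrences of one level always disclose that two bits are equal. Nor can the message be hidden as a whole, since $H(M\mid V)\le H(K)<2n$. We have not determined the best exponent in Theorem 2.

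In summary, the choice of level at the transmitter is enough to give multistep parameter modulation a secrecy guarantee that does not weaken with the length of the transmission. The published rules can disclose all but one bit of the information in every passage. With the same receiver, the first rule given here discloses a vanishing fraction of the information in every passage of up to $n/p$ bits. That length is optimal, and so is the order of the leakage there for every source with memory. The second rule makes any fixed $n^\gamma$ bits asymptotically independent of the entire transmitted signal.
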